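\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\thetheorem.\arabic*)},leftmargin=*}

\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fe}{\mathfrak e}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title[Collapsing with bounded covering geometry]{Collapsing with bounded covering geometry and no bound on the diameter}
\author{Claude}
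\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed manifolds, with bounded torsion in the fundamental group, collapse with bounded covering geometry. They are the manifolds carrying an F-structure in which every orbit contains a loop of infinite order. A single sufficiently collapsed metric with a lower Ricci bound and a lower bound on the injectivity radius of the universal cover already yields such a structure. We also show that the injective F-structures found by Rong in dimension three, and by Cheeger--Rong under a diameter bound, need not exist in any dimension $n\ge5$, even when the volume tends to zero and the fundamental group is $\mathbb Z$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The collapsing theory of Cheeger--Gromov \cite{CG86,CG90} describes in topological terms the closed manifolds that collapse with bounded sectional curvature. If a closed $n$-manifold $M$ has a metric with $|\sec|\le1$ whose injectivity radius is everywhere less than a constant $\epsilon(n)$, then $M$ carries an F-structure of positive rank, i.e., a compatible system of local torus actions all of whose orbits have positive dimension. Conversely, such a structure gives rise to metrics with $|\sec|\le 1$ whose injectivity radii tend to zero uniformly. Neither direction involves the diameter.

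In their work on $L^2$-invariants and characteristic numbers \cite{CG85a,CG85b}, Cheeger and Gromov considered collapse that can be undone by passing to a cover. We say that $(M,g)$ has \emph{bounded covering geometry} if $|\sec_g|\le1$ and the Riemannian universal cover satisfies $\inj(\tM,g)\ge1$. A closed manifold $M$ \emph{collapses with bounded covering geometry} if it has such metrics $g_i$ with $\sup_x\inj_x(M,g_i)\to0$. If moreover $\vol(M,g_i)\to0$, we speak of a \emph{volume collapse}. The problem is to find the counterpart of Cheeger--Gromov's theorem in this class.

Two cases are known, and in both the answer is an \emph{injective} F-structure, i.e., one of positive rank whose orbits are $\pi_1$-injective. Rong \cite{Ro93} showed that such structures characterize volume collapse with bounded covering geometry in dimension three. Cheeger--Rong \cite{CR95} showed that they exist on every sufficiently collapsed $n$-manifold with bounded covering geometry, provided that both the diameter and the orders of torsion elements in $\pi_1(M)$ are bounded. This leaves the question whether the diameter bound can be removed, and if not, what should replace injectivity.

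In this paper we answer both questions. Let us call an F-structure \emph{essential} if each of its orbits contains a loop of infinite order in $\pi_1(M)$.

\begin{theorem}[characterization]\label{thm-main}
Given positive integers $n,q$, there is $\epsilon(n,q)>0$ with the following property. Let $M$ be a closed connected $n$-manifold such that every torsion element of $\pi_1(M)$ has order at most $q$. Then the following are equivalent.
\begin{enumerate}
\item\label{main-1} $M$ has a metric with $\Ric\ge-(n-1)$, $\inj(\tM)\ge1$, and $\inj_x(M)<\epsilon(n,q)$ for all $x\in M$.
\item\label{main-2} $M$ carries an essential F-structure.
\item\label{main-3} $M$ collapses with bounded covering geometry.
\end{enumerate}
The implication \ref{main-2}$\Rightarrow$\ref{main-3} holds with no assumption on $\pi_1(M)$.
\end{theorem}

In particular, a critical injectivity radius exists within this class of metrics.

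\begin{corollary}[critical radius]
Let $M$ be as in Theorem \ref{thm-main}. If $M$ does not collapse with bounded covering geometry, then every metric on $M$ with $\Ric\ge-(n-1)$ and $\inj(\tM)\ge1$ has a point of injectivity radius at least $\epsilon(n,q)$.
\end{corollary}

Every injective F-structure is essential. Our next result shows that ``essential'' cannot be improved to ``injective'', so that Cheeger--Rong's theorem is false without the diameter bound, and Rong's theorem does not extend to dimensions $n\ge5$.

\begin{theorem}[no injective structure]\label{thm-noninjective}
For every $n\ge5$ there is a closed $n$-manifold $M$ with $\pi_1(M)=\mathbb Z$ such that
\begin{enumerate}
\item\label{noninj-1} $M$ admits a volume collapse with bounded covering geometry;
\item\label{noninj-2} no finite cover of $M$ carries an injective F-structure.
\end{enumerate}
\end{theorem}

Nor can the collapse in \ref{main-3} be improved to a volume collapse.

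\begin{theorem}[no volume collapse]\label{thm-minvol}
For every $k\ge2$ there is a closed $4k$-manifold with fundamental group $\mathbb Z^2$ that collapses with bounded covering geometry and has a nonzero Pontryagin number. In particular, its minimal volume is positive.
\end{theorem}

\begin{remark}
Some bound on torsion is needed in Theorem \ref{thm-main}. The round lens spaces $S^3/\mathbb Z_p$ have bounded covering geometry and become arbitrarily collapsed as $p\to\infty$, but they contain no loop of infinite order.

We do not decide whether Theorem \ref{thm-noninjective} has a four-dimensional analogue with a larger fundamental group, and we do not characterize volume collapse.
\end{remark}

\begin{remark}
Under a lower Ricci bound and regularity assumptions on \emph{local} covers, fibrations and nilpotent structures have been constructed by Huang--Kong--Rong--Xu \cite{HKRX20} and J.~Wang \cite{Wa26}, extending Cheeger--Fukaya--Gromov \cite{CFG92}. Theorem \ref{thm-main} concerns the global universal cover, and its main point is the construction of metrics from a structure. The lower Ricci bound in \ref{main-1} is reduced to bounded sectional curvature by known smoothing theorems.
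\end{remark}

The main difficulty in \ref{main-2}$\Rightarrow$\ref{main-3} is the following. The Lie algebra $\ft$ of a local torus contains a subspace $\fk$ spanned by the circles of finite order in $\pi_1(M)$. These circles remain closed in $\tM$, so we may shrink only a complement of $\fk$. In general no locally constant complement exists. Moreover, complements chosen independently on two charts may together span a direction in $\fk$. We proceed in two steps.

Step 1. We choose complements $\fe$ that vary from orbit to orbit and are nested on overlaps. They need not be rational, but their orbits in $\tM$ are uniformly proper.

Step 2. For large $\Lambda$, we give the directions transverse to the orbits size $\Lambda$, the directions in $\fk$ size $1$, and the directions in $\fe$ size $\Lambda^{-1}$. The first scaling absorbs the variation of $\fe$. Locally the new metric is a Riemannian quotient of a metric with uniformly bounded geometry, which controls both its curvature and the injectivity radius of $\tM$. Short loops in $M$ come from rational approximation of $\fe$.

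Enlarging the transverse directions is an idea from \cite{CG86}. The quotient construction is a variable-coefficient form of Cheeger's deformation \cite{Ch73}, which Paternain--Petean \cite{PP03} applied to local torus actions.

The paper is arranged as follows. Section 1 collects definitions and the results we quote. In Section 2 we prove \ref{main-1}$\Rightarrow$\ref{main-2}. Sections 3 and 4 carry out the two steps above and complete the proof of Theorem \ref{thm-main}. Theorems \ref{thm-noninjective} and \ref{thm-minvol} are proved in Section 5.

\section{Preliminaries}

Throughout, $M$ is a closed connected $n$-manifold and $\Gamma=\pi_1(M)$.

\subsection{F-structures}
We describe an F-structure by a regular atlas; every F-structure on a closed manifold has one \cite[\S1]{CG86}.

\begin{definition}\label{def-F}
An F-structure on $M$ consists of a cover by connected open sets $U_1,\dots,U_r$ and a locally constant sheaf $\ft_i$ of vector fields on each $U_i$, such that:
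\begin{enumerate}
\item\label{F-1} each point of $U_i$ has a neighborhood in $U_i$ with a finite connected normal cover, on which $\ft_i$ lifts to the Lie algebra of an effective action of a torus $T=\ft_i/L$;
\item\label{F-2} $U_i\cap U_j$ is a union of $\ft_i$-orbits for all $i,j$, and $\ft_j\subset\ft_i$ on $U_i\cap U_j$ if $i<j$.
\end{enumerate}
The \emph{orbit} of $x$ is its $\ft_i$-orbit for the least $i$ with $x\in U_i$.
\end{definition}

We discard every $U_i$ that is covered by sets of smaller index. This does not change the orbits, and afterwards each $\ft_i$ defines the orbit of some point. For $v$ in the stalk of $\ft_i$ at $x$, we denote by $\exp(tv)x$ the path projected from the cover in \ref{F-1}, and by $\exp(tv)\tilde x$ its lift to $\tM$.

The loops $\exp(t\lambda)x$, $0\le t\le1$, $\lambda\in L$, define a homomorphism $\iota:L\to\Gamma$. Let
$$\fk_i=\operatorname{span}\{\lambda\in L:\ \iota(\lambda)\text{ has finite order}\}\subset\ft_i .$$
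Different covers in \ref{F-1} give commensurable lattices, and the free homotopy class of $\exp(t\lambda)x$ is locally constant in $x$. Hence $\fk_i$ is a locally constant subsheaf of $\ft_i$. For $i<j$, the subspace $\ft_j\subset\ft_i$ is spanned by periodic fields and is therefore rational, so that
\begin{equation}\label{eq-k}
\fk_j=\ft_j\cap\fk_i\qquad\text{on }U_i\cap U_j .
\end{equation}
The image of $L$ has finite index in the fundamental group of a $\ft_i$-orbit. Thus the structure is essential if and only if $\fk_i\ne\ft_i$ for all $i$.

\subsection{Smoothing}
\begin{theorem}[\cite{AC92,PWY99}]\label{thm-smoothing}
If $\Ric_g\ge-(n-1)$ and $\inj(\tM,g)\ge1$, then $M$ has a metric $g'$ with bounded covering geometry such that $C(n)^{-1}g\le g'\le C(n)g$ and $|\nabla^k\operatorname{Rm}_{g'}|\le A_k(n)$ for all $k$.
\end{theorem}

Indeed, by Anderson--Cheeger \cite{AC92} the $C^{0,\alpha}$-harmonic radius of $\tM$ is bounded below. Hence Petersen--Wei--Ye \cite[Theorem 1.1]{PWY99} gives a uniformly equivalent metric on $M$ with bounded sectional curvature, and a further smoothing \cite[Theorem 1.12]{CFG92} bounds all derivatives of the curvature. Small balls in $\tM$ still have definite volume, so $\inj(\tM)$ is bounded below by \cite[Theorem 4.7]{CGT82}. It remains to rescale.

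\subsection{The nilpotent structure on the frame bundle}
Let $FM$ be the orthonormal frame bundle. The solder form and the Levi-Civita connection parallelize $FM$, and we use the metric for which this parallelism is orthonormal. If $|\sec|\le1$, the brackets of the parallelizing fields are bounded by $C(n)$. We need the following part of the construction of Cheeger--Fukaya--Gromov.

\begin{theorem}[{\cite[\S\S5--8 and Appendix 1]{CFG92}}]\label{thm-CFG}
Suppose that $|\nabla^k\operatorname{Rm}|\le A_k$ on $M$ for all $k\ge0$. There are $\rho=\rho(n,\{A_k\})>0$ and an F-structure $\mathcal F$ on $M$ such that each $u\in FM$ lies in a submanifold $Z$ with the following properties.
\begin{enumerate}
\item\label{CFG-1} $Z$ is a nilmanifold $\Pi\backslash N$ of intrinsic diameter at most $1$, with $N$ simply connected.
\item\label{CFG-2} There is an open set $W\subset FM$ containing the $\rho$-neighborhood of $Z$ such that $Z\subset W$ is a homotopy equivalence.
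\item\label{CFG-3} The orbit of $u$ under the center of $N$ projects into an orbit of $\mathcal F$.
\end{enumerate}
\end{theorem}

Here $Z$ is a fiber of one of the compatible local fibrations of $FM$ built in \cite{CFG92}, and $W$ is the preimage of a small ball in the base, whose injectivity radius is bounded below. The structure $\mathcal F$ is the one generated by the centers of the local nilpotent groups.

\section{Essential orbits on collapsed manifolds}

In this section we prove \ref{main-1}$\Rightarrow$\ref{main-2}. Constants $C$ depend only on $n$.

Assume \ref{main-1}, with $\epsilon=\epsilon(n,q)$ to be chosen. Since $\inj(\tM)\ge1$, each point of $M$ lies on a non-contractible loop of length less than $2\epsilon$. After applying Theorem \ref{thm-smoothing}, we may assume that $M$ has bounded covering geometry, that Theorem \ref{thm-CFG} applies with $\rho=\rho(n)$, and that these loops have length at most $C\epsilon$. We first record how short loops behave.

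\begin{lemma}\label{lem-short}
Under these assumptions the following hold.
\begin{enumerate}
\item\label{short-1} A non-contractible loop in $M$ of length at most $1/(10q)$ has infinite order.
\item\label{short-2} Given $\sigma>0$, if $\epsilon\le\epsilon(n,q,\sigma)$, then each $u\in FM$ lies on a loop of length at most $\sigma$ whose projection to $M$ is non-contractible.
\item\label{short-3} If a loop at $u\in FM$ has length $\sigma\le 1/C$ and its projection is contractible in $M$, then it is contractible in $B_{C\sigma}(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the loop in \ref{short-1} had finite order, the corresponding deck transformation would have an orbit of diameter at most $1/10$. It would then fix the center of mass of that orbit, which is impossible.

For \ref{short-2}, lift $u$ to $\tilde u\in F\tM$, and let $\gamma\ne1$ move the foot point of $\tilde u$ by at most $C\epsilon$. By \ref{short-1}, $\gamma$ has infinite order. The frames $\gamma^j\tilde u$, $0\le j\le J$, lie within $CJ\epsilon$ of the $O(n)$-fiber of $\tilde u$. If $J=J(n,\sigma)$ is large and $\epsilon$ is small, two of them are within $\sigma$ of each other. So some $\gamma^j\neq 1$ moves $\tilde u$ by at most $\sigma$.

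The loop in \ref{short-3} lifts to a loop in $F\tM$. Over a ball of radius $1/2$ in $\tM$, radial parallel translation gives a $C$-bi-Lipschitz trivialization of $F\tM$, and the claim follows.
\end{proof}

\begin{proof}[Proof of \ref{main-1}$\Rightarrow$\ref{main-2}]
We show that the structure $\mathcal F$ of Theorem \ref{thm-CFG} is essential, by the commutator argument of Gromov \cite{Gr78}. Fix $x\in M$ and a frame $u$ at $x$, and let $Z\subset W$ be as in Theorem \ref{thm-CFG}. Then $\pi_1(W,u)=\Pi$ is nilpotent of class at most $\dim FM$. By \ref{CFG-1}, it is generated by loops in $Z$ of length at most $3$. For $\lambda\in\Pi$, put $\ell(\lambda)=d(\tilde u,\lambda\tilde u)$, the distance being taken in the universal cover $\widetilde W$.

Let $\mu$ be one of the generators. We claim that
\begin{equation}\label{eq-comm}
\ell(\lambda\mu\lambda^{-1}\mu^{-1})\le C\ell(\lambda)\qquad\text{whenever }\ell(\lambda)\le\rho/C .
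\end{equation}
Join $\tilde u$ to $\mu^{-1}\tilde u$ by a path of length at most $3$ in the preimage of $Z$. This path is an integral curve of a time-dependent linear combination of the parallelizing fields. The flow of that combination commutes with $\lambda$. Since the brackets are bounded, Gronwall's inequality shows that it stretches lengths by a factor at most $C$. Apply the flow to a short path from $\tilde u$ to $\lambda\tilde u$. By \ref{CFG-2} the images stay in $\widetilde W$, and we obtain $d(\mu^{-1}\tilde u,\lambda\mu^{-1}\tilde u)\le C\ell(\lambda)$. Now \eqref{eq-comm} follows from the triangle inequality.

Let $\sigma$ be small in terms of $n$ and $q$. By \ref{short-2}, there is $\lambda\neq1$ in $\Pi$ with $\ell(\lambda)\le\sigma$. As long as $\lambda$ is not central, replace it by a nontrivial commutator with a generator. After at most $\dim FM$ steps we reach a central element $z\ne1$ with $\ell(z)\le C\sigma$.

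Since $z$ is nontrivial in $\pi_1(W)$, its image in $\Gamma$ is nontrivial by \ref{short-3}. It therefore has infinite order by \ref{short-1}. The center of the lattice $\Pi$ lies in the center of $N$. So by \ref{CFG-3}, this image is represented by a loop in the $\mathcal F$-orbit of $x$.
\end{proof}

\section{Invariant splittings of the local tori}

From now on we fix an essential F-structure $\{U_i,\ft_i\}$ on $M$. This section carries out Step 1. We begin with a standard averaging (cf. \cite[\S1]{CG86}), in the form that we need.

\begin{lemma}\label{lem-average}
There are $\ft_i$-invariant open sets $U_i'\Subset U_i$, a metric $g$ on $M$, and smooth functions $f_i:M\to[0,1]$ such that
\begin{enumerate}
\item $K_i=\supp f_i\subset U_i'$, and $\max_if_i(x)=1$ for every $x\in M$;
\item\label{average-2} for every $j$, the metric $g$ and all the $f_i$ are $\ft_j$-invariant on $U_j'$.
\end{enumerate}
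\end{lemma}
\begin{proof}
Let $A_j$ be the operator that averages tensors on $U_j$ over the local torus actions of $\ft_j$. Given a $\ft_j$-invariant function $\chi_j\in C_c^\infty(U_j,[0,1])$, put
$$B_j=\chi_jA_j+(1-\chi_j),\qquad U_j'=\operatorname{int}\{\chi_j=1\}.$$
For any tensor $\omega$ on $M$, $B_j\omega$ is $\ft_j$-invariant on $U_j'$. If $l>j$ and $\omega$ is $\ft_l$-invariant on an open subset of $U_l$, then so is $B_j\omega$, because $\ft_l\subset\ft_j$ on $U_l\cap U_j$.

For a compact set $D\subset U_i$, let $S_jD$ be the union of $D$ with the $\ft_j$-orbits through $D\cap\supp\chi_j$. By \ref{F-2}, it is a compact subset of $U_i$. The restriction of $B_jf$ to $D$ depends only on $f|_{S_jD}$, and $\supp B_jf\subset S_j\supp f$.

Choose compact sets $D_i\subset U_i$ covering $M$, and suppose that $\chi_1,\dots,\chi_{i-1}$ have been chosen. Take a $\ft_i$-invariant $f\in C_c^\infty(U_i,[0,1])$ that equals $1$ on $S_{i-1}\cdots S_1D_i$. It is $\ft_l$-invariant on $U_l$ for every $l\ge i$. Put $f_i=B_1\cdots B_{i-1}f$, and choose $\chi_i=1$ near $\supp f_i$. Then $f_i=1$ on $D_i$, and $f_i$ satisfies \ref{average-2}. Finally, put $g=B_1\cdots B_rg_0$ for any metric $g_0$.
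\end{proof}

On $U_i'$ the sections of $\ft_i$ are Killing fields. We regard $\ft_i$ as a flat vector bundle there, and give it the inner product
$$|v|_x^2=|v(x)|_g^2+|\nabla v(x)|_g^2 .$$
This inner product is compatible with the inclusions in \ref{F-2}. We call an object \emph{invariant} if, for every $j$, it is preserved by $\ft_j$ wherever it is defined on $U_j'$. The inner product is invariant, because the fields commute.

Choose smooth functions $\psi_i,\phi_i$ of $f_i$, with values in $[0,1]$, such that
$$\psi_i=\begin{cases}0,&f_i=0,\\1,&f_i\ge1/3,\end{cases}\qquad
\phi_i=\begin{cases}0,&f_i\le2/3,\\1,&f_i=1.\end{cases}$$

\begin{lemma}\label{lem-splitting}
On $\{f_i>1/3\}$ there are smooth invariant projections $e_i:\ft_i\to\ft_i$ with kernel $\fk_i$, such that $e_i|_{\ft_j}=e_j$ for $i<j$ wherever both are defined. In particular, the images $\fe_i$ are nonzero complements of $\fk_i$, and $\fe_j\subset\fe_i$ for $i<j$.
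\end{lemma}
\begin{proof}
Let $\sigma=\{i_1>i_2>\dots>i_s\}$ be a set of indices. On $\bigcap_{i\in\sigma}U_i'$ we have $\ft_{i_1}\subset\dots\subset\ft_{i_s}$. Define
$$\fe^\sigma_{i_a}=\bigoplus_{b\le a}\ \ft_{i_b}\ominus(\ft_{i_{b-1}}+\fk_{i_b}),$$
where $\ominus$ is the orthogonal complement and $\ft_{i_0}=0$. By \eqref{eq-k} and induction on $a$, these are nested complements of the $\fk_{i_a}$. Hence the projections $e_i^\sigma$ onto $\fe_i^\sigma$ along $\fk_i$, $i\in\sigma$, are smooth, invariant and compatible with the inclusions.

The invariant functions
$$\mu_\sigma=\prod_{i\in\sigma}\psi_i\prod_{i\notin\sigma}(1-\psi_i)$$
sum to $1$, and $\supp\mu_\sigma\subset\bigcap_{i\in\sigma}U_i'$. On $\{f_i>1/3\}$ only the sets $\sigma$ containing $i$ contribute. Put $e_i=\sum_{\sigma\ni i}\mu_\sigma e_i^\sigma$ there. A convex combination of projections with a common kernel is a projection with that kernel, and compatibility is preserved. The image is nonzero because the structure is essential.
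\end{proof}

The next lemma says that the directions in $\fe_i$ unwrap in $\tM$.

\begin{lemma}\label{lem-proper}
There is $c>0$ such that for all $x\in\supp\phi_i$, all lifts $\tilde x\in\tM$ and all $v\in\fe_i(x)$,
$$d_g(\tilde x,\exp(v)\tilde x)\ge c\min\{|v|_x,1\},\qquad |v(x)|_g\ge c|v|_x .$$
\end{lemma}
\begin{proof}
Let $T=\ft_i/L$ act on a finite normal cover of a neighborhood of $x$, and let $\hat x$ be a point over $x$. The isotropy algebra of $\hat x$ is spanned by lattice vectors with constant orbits, so it lies in $\fk_i$.

We first show, for any $v\in\ft_i$, that $\exp(v)\tilde x=\tilde x$ implies $v\in\fk_i$. In this case $c_0(t)=\exp(tv)x$ is a contractible loop, and $\exp(v)\hat x=\delta\hat x$ for a deck transformation $\delta$ of finite order $k$. Let $A$ be the automorphism of $\ft_i$ induced by $\delta$. For $\lambda\in L$, the classes $\iota(A\lambda)$ and $\iota(\lambda)$ are conjugate by $[c_0]=1$. Hence $A-1$ maps $\ft_i$ into $\fk_i$.

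The $k$-th power of $c_0$ is homotopic to the loop $\exp(t\bar v)x$, where $\bar v=\sum_{s=0}^{k-1}A^sv$, and $\exp(\bar v)$ fixes $\hat x$. So a positive multiple of $\bar v$ equals $\lambda+\kappa$, with $\kappa$ in the isotropy algebra, $\lambda\in L$ and $\iota(\lambda)=1$. Thus $\bar v\in\fk_i$. Since $\bar v\equiv kv\bmod\fk_i$, we get $v\in\fk_i$.

It follows that $v(x)\ne0$ and $\exp(v)\tilde x\ne\tilde x$ for all nonzero $v\in\fe_i(x)$. By compactness of $\supp\phi_i$, this gives the second inequality, and the first one for $v$ in any bounded set.

Finally, let $x_\nu\to x$ and $v_\nu\in\fe_i(x_\nu)$ with $|v_\nu|\to\infty$. Choose $\lambda_\nu\in L$ at bounded distance from $v_\nu$. The distance from $\lambda_\nu$ to $\fk_i$ tends to infinity, so $\iota(\lambda_\nu)$ leaves every finite subset of $\Gamma$. The point $\exp(v_\nu)\tilde x_\nu$ is at bounded distance from $\iota(\lambda_\nu)\tilde x$. Hence $d_g(\tilde x_\nu,\exp(v_\nu)\tilde x_\nu)\to\infty$.
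\end{proof}

\section{Construction of the collapsed metrics}

For $\Lambda\ge1$ and $w\in T_xM$, define
\begin{equation}\label{eq-metric}
|w|_{g_\Lambda}^2=\min\Big\{\Lambda^2|w'|_g^2+\sum_i\big(|\eta_i|_x^2+|\zeta_i|_x^2\big)\Big\},
\end{equation}
where the minimum is over all $w'\in T_xM$ and $\eta_i,\zeta_i\in\ft_i$ such that
$$w=w'+\sum_i\big(\psi_i\eta_i+\Lambda\phi_i\,e_i\zeta_i\big)(x).$$
Terms with $\psi_i(x)=0$ or $\phi_i(x)=0$ are omitted. The dual of \eqref{eq-metric} is a sum of smooth semidefinite tensors, the first of which is $\Lambda^{-2}g^{-1}$. So $g_\Lambda$ is a smooth Riemannian metric, and it is invariant. In this section, constants $C$ may depend on $M$ and on the data of Section 3, but not on $\Lambda$ or on the base point.

\begin{proposition}\label{prop-metrics}
For all large $\Lambda$,
\begin{enumerate}
\item\label{metrics-1} $|\sec_{g_\Lambda}|\le C$;
\item\label{metrics-2} $\inj(\tM,g_\Lambda)\ge1/C$;
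\item\label{metrics-3} every point of $M$ lies on a non-contractible loop of $g_\Lambda$-length at most $C\Lambda^{-1/(n+1)}$.
\end{enumerate}
\end{proposition}

Let us first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We proved \ref{main-1}$\Rightarrow$\ref{main-2} in Section 2, and \ref{main-3}$\Rightarrow$\ref{main-1} is immediate. Assume \ref{main-2}. By Proposition \ref{prop-metrics}, a fixed multiple of $g_\Lambda$ has bounded covering geometry, and its injectivity radius tends to zero uniformly as $\Lambda\to\infty$. This is \ref{main-3}.
\end{proof}

\subsection{A local model with bounded geometry}
Fix $r_0<\inj(M,g)$ such that the $3r_0$-neighborhood of each $K_i$ lies in $U_i'$. Let $x_0\in M$ and $V=B_{r_0}(x_0,g)$. Only the indices $i$ with $K_i\cap V\ne\emptyset$ enter \eqref{eq-metric} on $V$, and for these $V\subset U_i'$. Let $j$ be the least of them, and let $\ft$ be the space of sections of $\ft_j$ over $V$. Each of the relevant $\ft_i$ is then a fixed subspace of $\ft$.

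Choose a smooth orthonormal frame $\{\xi_{i,a}\}_a$ of each relevant bundle $\ft_i$ over $V$, with uniformly bounded derivatives. Let $\{b_\alpha\}$ be the following list of maps $V\to\ft$:
\begin{equation}\label{eq-list}
\frac{1}{\sqrt2\,\Lambda}\,\xi_{j,a},\qquad \psi_i\,\xi_{i,a},\qquad \Lambda\phi_i\,e_i\xi_{i,a}.
\end{equation}
The positive definite tensor $Q(x)=\sum_\alpha b_\alpha(x)\otimes b_\alpha(x)$ is dual to the Euclidean norm
$$\|v\|_x=\min\Big\{\Big(\sum c_\alpha^2\Big)^{1/2}:\ v=\sum c_\alpha b_\alpha(x)\Big\}$$
on $\ft$. Since $|v(x)|_g\le|v|_x$, the formula
$$\bar g^{-1}=g^{-1}-\tfrac12\sum_a\xi_{j,a}(x)\otimes\xi_{j,a}(x),$$
in which the fields are evaluated at $x$, defines a metric on $V$ with $g\le\bar g\le2g$. Both $\bar g$ and $Q$ are $\ft$-invariant, and $\bar g$ does not depend on $\Lambda$. The first group in \eqref{eq-list} compensates exactly for the passage from $g$ to $\bar g$. Thus $g_\Lambda^{-1}$ is the sum of $\Lambda^{-2}\bar g^{-1}$ and the evaluation of $Q$.

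Lift $V$ to a ball around $\tilde x_0$ in $\tM$, and consider
$$\hat g=\Lambda^2\bar g+\|\cdot\|_x^2\quad\text{on }V\times\ft,\qquad \Phi:V\times\ft\to\tM,\quad \Phi(x,v)=\exp(v)\tilde x .$$
By the formula for $g_\Lambda^{-1}$, the map $\Phi$ is a Riemannian submersion to $g_\Lambda$ along $V\times\{0\}$. Translations of $\ft$ preserve $\hat g$. Each $\exp(v)$ is a local isometry of $g_\Lambda$, because the orbits stay in $U_j'$. Hence $\Phi$ is a Riemannian submersion everywhere. Its vertical spaces are spanned by the Killing fields
$$\hat v=(-v(x),v),\qquad v\in\ft .$$

On $V$ we use the coordinates $y$ obtained by multiplying normal coordinates of $g$ at $x_0$ by $\Lambda$. On $\ft$ we use linear coordinates orthonormal for $\|\cdot\|_{x_0}$.

\begin{lemma}\label{lem-model}
For large $\Lambda$, the following hold on $\{|y|\le1\}\times\ft$.
\begin{enumerate}
\item\label{model-1} The coefficients of $\hat g$ and $\hat g^{-1}$ are bounded by $C$ in $C^2$.
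\item\label{model-2} Every $v\in\ft$ can be written as $v=v'+v''$, where $|v'|_x\le C\|v\|_x$ and $v''\in\fe_m(x)$ for an index $m$ with $\phi_m(x)\ne0$.
\item\label{model-3} $|\nabla\hat v|_{\hat g}\le C|\hat v|_{\hat g}$ for all $v\in\ft$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that $\|\partial_y^kb_\alpha\|_x\le C$ for $k=0,1,2$. This is clear for $k=0$. Let $k\geq 1$. For the first two groups in \eqref{eq-list} we have $|\partial_y^kb_\alpha|_x\le C/\Lambda$, while $\|\cdot\|_x\le\sqrt2\Lambda|\cdot|_x$ on $\ft$. For the third group, $|\partial_y^kb_\alpha|_x\le C$. This derivative lies in $\ft_i$ and vanishes unless $\psi_i(x)=1$, in which case $\|\cdot\|_x\le|\cdot|_x$ on $\ft_i$. The claim follows.

Consequently $-CQ\le\partial_y^kQ\le CQ$ for $k=1,2$. By Gronwall's inequality, $Q(x)$ is uniformly comparable to $Q(x_0)$ for $|y|\le1$. The coefficients of $\Lambda^2\bar g$ are those of $\bar g$ evaluated at $y/\Lambda$. This proves \ref{model-1}.

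For \ref{model-2}, write $v=\sum c_\alpha b_\alpha(x)$ with $\sum c_\alpha^2=\|v\|_x^2$. Let $v'$ be the contribution of the first two groups, and $v''$ that of the third. By Lemma \ref{lem-splitting}, $v''\in\fe_m(x)$, where $m$ is the least index with $\phi_m(x)\ne0$.

By \ref{model-2} and Lemma \ref{lem-proper},
$$|v|_x\le|v'|_x+C|v''(x)|_g\le C\big(\|v\|_x+|v(x)|_g\big)\le C|\hat v|_{\hat g}.$$
In our coordinates, the first derivatives of the components of $\hat v$ are bounded by $C|v|_x$. Together with \ref{model-1}, this gives \ref{model-3}.
\end{proof}

\subsection{Curvature and injectivity radii}

\begin{proof}[Proof of Proposition \ref{prop-metrics}]
By \ref{model-1}, $\hat g$ has bounded curvature at $(x_0,0)$. For horizontal $X,Y$, O'Neill's tensor satisfies $\langle A_XY,\hat v\rangle=-\langle\nabla_X\hat v,Y\rangle$, so it is bounded by \ref{model-3}. O'Neill's formula gives \ref{metrics-1}.

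For \ref{metrics-2}, it now suffices to exclude short geodesic loops in $(\tM,g_\Lambda)$. Suppose that there is one at $\tilde x_0$, of length $\delta$ smaller than a constant independent of $\Lambda$. It lifts to a horizontal geodesic $\hat c$ of length $\delta$ from $(x_0,0)$ to some point $(x,v)$. Then
$$d_g(x,x_0)\le\delta/\Lambda,\qquad\|v\|_{x_0}\le C\delta,\qquad \exp(v)\tilde x=\tilde x_0 .$$
Since $\exp(v)$ preserves $g$, we have $d_g(\exp(v)\tilde x_0,\tilde x_0)\le\delta/\Lambda$. Write $v=v'+v''$ at $x_0$ as in \ref{model-2}. Then $|v'|_{x_0}\le C\delta$, and so $d_g(\exp(v'')\tilde x_0,\tilde x_0)\le C\delta$. By Lemma \ref{lem-proper}, $|v''|_{x_0}\le C\delta$. Therefore
$$|v|_{x_0}\le C\delta .$$

Hence the path $b(t)=\exp(-tv)x_0$, $0\le t\le1$, stays in $V$ and ends at $x$. Its $g$-speed is the constant $|v(x_0)|_g\le C\delta$, and its acceleration is at most $C\delta$ times its speed. So its length is at most twice the distance between its endpoints, i.e.,
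$$|v(x_0)|_g\le2\delta/\Lambda .$$
It follows that the integral curve $t\mapsto(b(t),tv)$ of $\hat v$ has $\hat g$-length at most $C\delta$. It joins the two endpoints of $\hat c$, and by \ref{model-3} its geodesic curvature is at most $C$.

By \ref{model-1}, a curve of length at most $C\delta$ and geodesic curvature at most $C$ that starts at $(x_0,0)$ has distinct endpoints, and its initial direction is within $C\delta$ of the direction of its coordinate chord. Applied to $\hat c$, this shows $v\ne0$. Applied to both curves, it shows that they meet at $(x_0,0)$ at an angle at most $C\delta$. But one curve is horizontal and the other is vertical. This contradiction proves \ref{metrics-2}.

For \ref{metrics-3}, let $x\in M$ and choose $i$ with $f_i(x)=1$. Then $\psi_i(x)=\phi_i(x)=1$. By compactness, the torus $T=\ft_i/L$ at $x$ can be taken from a fixed finite list, and $\dim T\le n$. Let $v\in\fe_i(x)$ be a unit vector, and put $\tau=\Lambda^{-1/(n+1)}$. By the pigeonhole principle in $T$, there are an integer $1\le k\le C\tau^{-n}$ and $\lambda\in L$ with $|\lambda-kv|_x\le\tau$.

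The distance from $kv$ to $\fk_i$ is at least $1/C$. So for large $\Lambda$ we have $\lambda\notin\fk_i$, and the loop $\exp(t\lambda)x$ is non-contractible. It has constant $g_\Lambda$-speed. Taking $\eta_i=\lambda-kv$ and $\zeta_i=kv/\Lambda$ in \eqref{eq-metric}, we see that its length is at most $\tau+k/\Lambda\le C\tau$.
\end{proof}

\section{Collapse without injective F-structures}

\subsection{A mapping torus}
Let $n\ge5$. Let $T^2=\mathbb R^2/\mathbb Z^2$ have coordinates $(\alpha,\beta)$, and put $H=T^2\times S^{n-4}$. We construct two $(n-1)$-manifolds with boundary $H$.

Let $X_1$ be obtained from $T^2\times D^{n-3}$ by surgery on an interior $\alpha$-circle, with the product framing. The circle action generated by $\partial_\alpha$ extends to $X_1$. The group $\pi_1(X_1)$ is generated by the $\beta$-circle.

Let $X_2$ be obtained from $S^1_\alpha\times D^2\times S^{n-4}$, where $\partial D^2$ is the $\beta$-circle, by surgery on the two disjoint spheres
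$$S^1_\alpha\times\{p\}\times\{\mathrm{pt}\}\qquad\text{and}\qquad\{\mathrm{pt}\}\times\{p'\}\times S^{n-4},$$
with product framings. Here $p\ne p'$ are interior points of $D^2$. All surgeries have codimension at least three, and $X_2$ is simply connected.

By van Kampen's theorem, $X=X_1\cup(H\times[0,1])\cup X_2$ is simply connected. The $\alpha$-circle and the sphere $S^{n-4}$ in $H$ bound in both $X_1$ and $X_2$. Hence there are classes $a\in H_2(X)$ and $b\in H_{n-3}(X)$ whose cycles meet the neck in $S^1_\alpha\times[0,1]$ and $S^{n-4}\times[0,1]$, respectively.

Let $\varphi$ be the Dehn twist of $X$ that rotates $\beta$ once along the neck. Then
$$\varphi_*^k a=a\pm k[T^2],\qquad [T^2]\cdot b=\pm1 ,$$
so $\varphi_*$ has infinite order on $H_2(X)$.

Let $M$ be the mapping torus of $\varphi$. Then $\pi_1(M)=\mathbb Z$, and a generator acts on $H_2(\tM)=H_2(X)$ by $\varphi_*$. With $t\in S^1=\mathbb R/\mathbb Z$, we can write
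\begin{equation}\label{eq-M}
M=(X_1\times S^1)\cup(H\times[0,1]\times S^1)\cup(X_2\times S^1).
\end{equation}
The first gluing is the identity and the second is $(\alpha,\beta,w,t)\mapsto(\alpha,\beta-t,w,t)$. In particular, the field $\partial_t$ on $X_2\times S^1$ becomes $\partial_t+\partial_\beta$ on the neck.

\begin{proof}[Proof of Theorem \ref{thm-noninjective}]
We first prove \ref{noninj-2}. Suppose that $M$ has an injective F-structure. Its orbits are finitely covered by tori and their fundamental groups embed in $\mathbb Z$, so they are one-dimensional. An effective torus action has principal orbits of the dimension of the torus. Hence every $\ft_i$ is one-dimensional, $\fk_i=0$, and the $\ft_i$ agree on overlaps.

Each $\ft_i$ has a unique section $Y$ for which $dt(Y)$ has mean value $1$ on the orbits, and these sections form a global vector field on $M$. In a chart as in \ref{F-1}, a generator of $L$ has winding number $k\ne0$, so the flow of $Y$ has period $|k|$ there. By compactness, the time-$k$ map of $Y$ is the identity for some $k\ge1$. Its lift along the flow is the $k$-th power of a generating deck transformation of $\tM$, which is therefore isotopic to the identity. This is impossible, since $\varphi_*^k\ne1$. A finite cover of $M$ is the mapping torus of a power of $\varphi$, and the same argument applies to it.

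Next we prove \ref{noninj-1}. The idea is to let the collapsing direction on $X_1\times S^1$ be $\partial_t+\partial_\alpha/N$, and to choose the metric on $T^2$ so that this direction is close to $\partial_t+\partial_\beta$. Below, constants $C$ depend only on $n$.

For an integer $N\ge1$, put $\mu=\partial_\alpha-N\partial_\beta$. Then $\mu,\partial_\beta$ is a basis of $\mathbb Z^2$, and
\begin{equation}\label{eq-close}
\frac1N\partial_\alpha=\partial_\beta+\frac1N\mu .
\end{equation}
Let $h_N$ be the product of the unit sphere metric with the flat metric on $T^2$ for which $\mu,\partial_\beta$ are orthonormal. The isometry class of $(H,h_N)$ does not depend on $N$.

Each $X_i$ has a metric that ends in a cylinder over $(H,h_N)$, with $|\sec|\le C$ and with injectivity radius at least $1/C$ after the cylinder is extended. On $X_1$ it can be chosen $\partial_\alpha$-invariant. To see this, take any metric with such an end, invariant in the case of $X_1$, and enlarge it by a large factor $R$. Then attach a collar $ds^2+f(s)^2h_N$ on which $f$ decreases from $R$ to $1$, with $|f'|,|f''|\le1$. Let $V_N$ be the total volume of $X_1$ and $X_2$ in these metrics.

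Choose $0<\ell\le1/N$ with $\ell V_N\le1/N$, and give the neck the metric $ds^2+h_N$, $0\le s\le S$, where $S=1/(N\ell)\geq 1$. Fix a smooth function $\theta$ that equals $1$ near $0$ and $0$ near $1$, and put
$$u(s)=\partial_\beta+\theta(s/S)\frac{\mu}{N}.$$
By \eqref{eq-close}, the fields
$$\partial_t+\tfrac1N\partial_\alpha,\qquad\partial_t+u(s),\qquad\partial_t$$
on the three pieces of \eqref{eq-M} fit together to a smooth field $Y$ on $M$. Let $g_N$ be the metric that restricts to the chosen one on each fiber $\{t=\mathrm{const}\}$, and for which $Y$ is orthogonal to the fibers and has length $\ell$. Then
$$\vol(M,g_N)=\ell\big(V_N+S\vol(H,h_N)\big)\le C/N .$$

The part of $\tM$ over $X_i$ is isometric to the Riemannian product $X_i\times\mathbb R$. Over the neck, near $s=s_0$, use the coordinates $z=(\alpha,\beta)-t\,u(s_0)\in T^2$ and $\tau=\ell t\in\mathbb R$. In them the metric is
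$$ds^2+\Big|dz-\frac{u(s)-u(s_0)}{\ell}\,d\tau\Big|_{h_N}^2+g_{S^{n-4}}+d\tau^2 .$$
We have $|u'|_{h_N},|u''|_{h_N}\le C/(NS)=C\ell$. Thus for $|s-s_0|\le1$, this metric and its inverse are bounded in $C^2$ with respect to a fixed product metric on $\mathbb R\times H\times\mathbb R$. Hence $|\sec_{g_N}|\le C$ and $\inj(\tM,g_N)\ge1/C$. A fixed multiple of $g_N$ therefore has bounded covering geometry, and its volume tends to zero as $N\to\infty$.
\end{proof}

\subsection{A manifold with positive minimal volume}
The mechanism of the last example, a torus structure with unipotent monodromy, is that of Januszkiewicz's example in \cite[\S1]{CG86}.

\begin{proof}[Proof of Theorem \ref{thm-minvol}]
Let $B=T^2\times\mathbb CP^1$, and let $E\to B$ be the tensor product of the pullbacks of degree one line bundles on the two factors. Then $c=c_1(E)$ satisfies $c^2[B]=2$. Put $P=\mathbb P(E\oplus\mathbb C^2)$, so that $\dim P=8$ and $\pi_1(P)=\mathbb Z^2$.

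Cover the $\alpha$-circle by two arcs. Over each arc $I$, the restriction of $E$ to $I\times S^1_\beta\times\mathbb CP^1$ is pulled back from $\mathbb CP^1$. So translation in $\beta$ and scalar multiplication in $E$ generate an effective action of a $2$-torus on the corresponding part of $P$. The transition functions can be taken to be $1$ and $e^{2\pi\sqrt{-1}\beta}$, and they identify the two actions up to an automorphism of the torus. We obtain an F-structure on $P$. Each orbit projects onto a $\beta$-circle, so the structure is essential. The same is then true of $M=P\times\mathbb CP^{2k-4}$. By Theorem \ref{thm-main}, $M$ collapses with bounded covering geometry.

Let $x$ be the fiberwise hyperplane class of $P$. The vertical tangent bundle has stable Chern roots $x+c,x,x$. Moreover,
$$x^3=-cx^2,\qquad c^3=0,\qquad x^2c^2[P]=2 .$$
The fourth powers of the Chern roots of $B$ vanish. Hence
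$$(p_1^2-2p_2)[P]=\big((x+c)^4+2x^4\big)[P]=5x^2c^2[P]=10 .$$
The rational oriented bordism ring is a polynomial ring, so $M$ also has a nonzero Pontryagin number. By Chern--Weil theory, all metrics on $M$ with $|\sec|\le1$ have volume bounded below by a positive constant.
\end{proof}

\end{document}
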